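\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\scal}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\newtheorem*{problem}{Problem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Hermite functions have only trivial ambiguity partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonami, Garrig\'os and Jaming proved that, for almost all and quasi-all
polynomials $p$, the signal $p(t)e^{-t^2/2}$ is determined by the modulus of
its radar ambiguity function, up to the obvious symmetries. We give a short,
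self-contained proof which applies to every polynomial, and thus settles a
conjecture of Bueckner. The Bargmann transform leads to two rational functions
whose product is constant, and a comparison of areas shows that one of them
vanishes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a phase retrieval problem, one tries to recover a function from the modulus
of one of its transforms; see \cite{GKR} for a survey. In radar theory the
relevant transform of a signal $u\in L^2(\R)$ is its \emph{ambiguity function}
\[
A(u)(x,y)=\int_\R u(t)\,\overline{u(t-x)}\,e^{iyt}\,dt,\qquad x,y\in\R .
\]

\begin{problem}[Radar ambiguity]
Describe the \emph{ambiguity partners} of a signal $u\in L^2(\R)$, that is, the
functions $v\in L^2(\R)$ for which $|A(v)|=|A(u)|$ on $\R^2$.
\end{problem}

The modulus of $A(u)$ is invariant under the group of transformations
\begin{equation}\label{trivial}
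u(t)\longmapsto c\,e^{i\beta t}u(\pm t-\alpha),\qquad |c|=1,\quad\alpha,\beta\in\R ,
\end{equation}
and the images of $u$ under this group are its \emph{trivial partners}. Some
signals have other partners \cite{Ja}, and such signals are even dense in
$L^2(\R)$ \cite{BGJ}. The opposite behaviour has long been expected of
\emph{Hermite functions}, by which we mean the functions $p(t)e^{-t^2/2}$ with
$p$ a complex polynomial.

\begin{conjecture}[Bueckner \cite{Bu}]
All the ambiguity partners of a Hermite function are trivial.
\end{conjecture}

Bueckner treated a bilinear form of the question, and de Buda \cite{dB} obtained
partial results; we rely on \cite{BGJ} for the history. The main theorem of
Bonami, Garrig\'os and Jaming \cite[Theorem A]{BGJ} is that the conjecture holds
for almost all and quasi-all $p$ of each degree. More precisely, they prove it
when the Bargmann transform of the signal has simple zeros and no common zero
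with its reflection, and also when its zeros add up to $0$. They leave the
general case open, and we know of no later proof of it. We obtain their theorem
with no exceptional set.

\begin{theoremA}
For every polynomial $p$, every ambiguity partner $v\in L^2(\R)$ of
$u(t)=p(t)e^{-t^2/2}$ is a trivial partner.
\end{theoremA}

The proof in \cite{BGJ} has three stages. An uncertainty principle from
\cite{BDJ} shows that $v$ may be taken to be a Hermite function. A computation
with Laguerre polynomials then turns the problem into a polynomial identity in
two variables. Finally, that identity is solved for generic data by divisibility
arguments and by an analysis of its possible factorizations.

Here the first two stages both come from one observation: ambiguity partners
have spectrograms with the same autocorrelation. This removes the need for the
uncertainty principle and for special functions, and already gives the ``almost
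all'' statement (Remark \ref{rem:generic}). The third stage is replaced by one
application of Stokes' formula (Lemma \ref{lem:area}), which is insensitive to
multiple or symmetric zeros. Beyond textbook facts on the Fourier transform, the
tools are the theorems of Liouville, Hadamard and Stokes.

Several ingredients are borrowed. The formula for the Fourier transform of a
spectrogram is classical (see \cite[Section 2.2]{DJLT}), and the invariant that
we draw from it plays the role of Bueckner's operator $K_u^*K_u$. Lemma
\ref{lem:stab} is due to de Buda and to \cite{BDJ,BGJ}; the idea of applying
Hadamard's theorem to a factor of a polynomial is taken from \cite{BDJ}. The two
identities of Lemma \ref{lem:ident} are equivalent to those in the first step of
\cite[Section 2.3]{BGJ}. What is new is that these two identities suffice in all
cases, together with the lemma that proves it. The boundary integral in that
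lemma is computed as in Gronwall's area theorem \cite{Gr}.

Section \ref{sec:proof} contains the proof, and Section \ref{sec:concl} some
final comments. The results of \cite{BGJ} on other classes of signals are not
considered here.

\section{Partners of Hermite functions}\label{sec:proof}

\subsection{Stability of the Hermite class}

\begin{notation}
We write $g(t)=e^{-t^2/2}$ and $z=x+iy$. The Bargmann transform \cite{Ba} of
$u\in L^2(\R)$ is normalized as
\begin{equation}\label{barg}
\bb u(z)=\int_\R u(t)\,e^{-t^2/2+zt-z^2/4}\,dt
=e^{|z|^2/4-ixy/2}\int_\R u(t)\,g(t-x)\,e^{iyt}\,dt .
\end{equation}
We let $m$ be Lebesgue measure on $\C$ and
$d\mu(\zeta)=\pi^{-1}e^{-|\zeta|^2}dm(\zeta)$. The scalar product of $L^2(\mu)$,
linear in its first argument, is denoted by $\scal{\cdot,\cdot}$. For an entire
function $F$ we put
\[
N_F(z)=\int_\C\bigl|F(\zeta+z)F(\zeta-z)\bigr|^2\,d\mu(\zeta).
\]
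\end{notation}

The following facts are read off from \eqref{barg}.
\begin{enumerate}
\item[(B1)] The function $\bb u$ is entire and is $O(e^{|z|^2/4})$. The map
$\bb$ is injective, since $\bb u(iy)$ gives the Fourier transform of $ug$.
\item[(B2)] The transform of $u(-t)$ is $\bb u(-z)$. That of
$e^{i\beta t}u(t-\alpha)$ is a nonzero constant times
$e^{\bar wz/2}\,\bb u(z-w)$, where $w=\alpha-i\beta$.
\item[(B3)] If $p$ is a polynomial, then
$\bb(pg)(z)=\int_\R p(t+z/2)\,e^{-t^2}dt$ is a polynomial of the same degree.
\end{enumerate}
Moreover, integration in polar coordinates shows that an entire function
$\Phi\in L^2(\mu)$ satisfies
\begin{equation}\label{fock}
\scal{\Phi,\zeta^k}=\Phi^{(k)}(0),\qquad k=0,1,2,\dots
\end{equation}

\begin{lemma}\label{lem:auto}
If $u,v\in L^2(\R)$ are ambiguity partners, then $N_{\bb u}$ and $N_{\bb v}$ are
finite and equal.
\end{lemma}

\begin{proof}
By \eqref{barg} and Plancherel's formula, the spectrogram
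$S_u(z)=|\bb u(z)|^2e^{-|z|^2/2}$ is bounded and integrable, and
\[
\int_\R S_u(x+iy)\,e^{-isy}\,dy
=2\pi\int_\R u(t)\,\overline{u(t-s)}\,g(t-x)\,g(t-s-x)\,dt .
\]
Multiplying by $e^{i\omega x}$ and integrating in $x$, we get
\[
\int_\C S_u(z)\,e^{i(\omega x-sy)}\,dm(z)
=2\pi\,A(u)(s,\omega)\,\overline{A(g)(s,\omega)} .
\]
So the Fourier transforms of $S_u$ and $S_v$ have the same modulus. Hence $S_u$
and $S_v$ have the same autocorrelation, which is a continuous function. The
value of the autocorrelation of $S_u$ at $2z$ is
\[
\int_\C S_u(\zeta+z)\,S_u(\zeta-z)\,dm(\zeta)=\pi e^{-|z|^2}N_{\bb u}(z).\qedhere
\]
\end{proof}

If $P$ is a polynomial with leading coefficient $\ell$ and zeros
$a_1,\dots,a_n$, repeated according to multiplicity, then
\begin{equation}\label{prod}
P(\zeta+z)P(\zeta-z)=\ell^2\prod_{j=1}^n\bigl((\zeta-a_j)^2-z^2\bigr).
\end{equation}
In particular,
\begin{equation}\label{growth}
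N_P(z)\sim|\ell|^4|z|^{4n}\qquad\text{as }z\to\infty .
\end{equation}

\begin{lemma}\label{lem:stab}
Let $v$ be a partner of a nonzero Hermite function $u$, and let $P=\bb u$. After
$v$ is replaced by one of its trivial partners, $\bb v$ is a polynomial with the
same degree and the same leading coefficient as $P$.
\end{lemma}

\begin{proof}
Let $F=\bb v$. Since $\|v\|_2^2=A(v)(0,0)=\|u\|_2^2$, we have $F\not\equiv0$. By
\eqref{fock} with $k=0$, the Cauchy--Schwarz inequality and Lemma
\ref{lem:auto},
\[
|F(z)F(-z)|^2\le N_F(z)=N_P(z).
\]
By \eqref{growth} and Liouville's theorem, $F(z)F(-z)$ is a nonzero polynomial.
Thus $F$ is an entire function of order at most $2$ with finitely many zeros.
Hadamard's factorization theorem says that such a function is a polynomial times
$e^{bz+b'z^2}$, for some $b,b'\in\C$. Here $b'=0$, because $F(z)F(-z)$ is a
polynomial. By (B2) with $\bar w=-2b$, a trivial transformation of $v$ removes
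the factor $e^{bz}$.

Now $\bb v$ is a polynomial and $N_{\bb v}=N_P$. By \eqref{growth}, the degrees
agree and the leading coefficients have the same modulus. It remains to multiply
$v$ by a unimodular constant.
\end{proof}

\subsection{Reduction to an identity between rational functions}

\begin{notation}
To a monic polynomial $P(z)=\prod_{j=1}^n(z-a_j)$ with $n\ge1$ we attach
$\check P(z)=(-1)^nP(-z)$ and
\[
E_P(z)=P(z)P(-z),\qquad
T_P(z)=\sum_{j=1}^n\Bigl(\frac1{z-a_j}-\frac1{z+a_j}\Bigr),\qquad
\gamma_P=\frac1n\sum_{j=1}^n\bar a_j ,
\]
and we set $U_P=\gamma_P-T_P$.
\end{notation}

The rational function $U_P$ has only simple poles, its residues are integers,
and
\begin{equation}\label{infty}
U_P(z)=\gamma_P-2n\,\bar\gamma_P\,z^{-2}+O(z^{-4})\qquad\text{as }z\to\infty .
\end{equation}
The pair $(E_P,T_P)$ determines $P$, since
\begin{equation}\label{logder}
2\,\frac{P'}{P}=\frac{E_P'}{E_P}+T_P,\qquad
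2\,\frac{\check P'}{\check P}=\frac{E_P'}{E_P}-T_P .
\end{equation}

\begin{lemma}\label{lem:ident}
Let $P$ and $Q$ be monic polynomials of degree $n\ge1$ such that $N_P=N_Q$. Then
$E_P=E_Q$, and $U_P^2-U_Q^2$ is constant.
\end{lemma}

\begin{proof}
Put $\Phi_z(\zeta)=P(\zeta+z)P(\zeta-z)$. The function $\scal{\Phi_z,\Phi_w}$ is
a polynomial in $z$ and $\bar w$ which equals $N_P(z)$ for $w=z$. It is
therefore determined by $N_P$. By \eqref{prod},
\[
(-1)^n\Phi_w(\zeta)=w^{2n}-w^{2n-2}\bigl(n\zeta^2-2n\bar\gamma_P\zeta+\sigma\bigr)
+\text{lower powers of }w,
\]
where $\sigma=\sum_j a_j^2$. Taking the coefficients of $\bar w^{2n}$ and
$\bar w^{2n-2}$ in $\scal{\Phi_z,\Phi_w}$ and using \eqref{fock}, we see that
$N_P$ determines the two functions of $z$
\begin{equation}\label{two}
\Phi_z(0)\qquad\text{and}\qquad
n\,\Phi_z''(0)-2n\gamma_P\,\Phi_z'(0)+\bar\sigma\,\Phi_z(0),
\end{equation}
the derivatives being taken in $\zeta$. The first function is $E_P$, so
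$E_P=E_Q$. Next,
\[
\frac{\Phi_z'(\zeta)}{\Phi_z(\zeta)}
=\sum_{j=1}^n\Bigl(\frac1{\zeta+z-a_j}+\frac1{\zeta-z-a_j}\Bigr).
\]
At $\zeta=0$, this sum has value $T_P(z)$ and derivative $(E_P'/E_P)'(z)$. Hence
the second function in \eqref{two}, divided by $nE_P$, is
\[
T_P^2+\Bigl(\frac{E_P'}{E_P}\Bigr)'-2\gamma_PT_P+\frac{\bar\sigma}{n}
=U_P^2+\Bigl(\frac{E_P'}{E_P}\Bigr)'+\text{constant}.
\]
Subtracting the same expression for $Q$ gives the second assertion.
\end{proof}

\begin{remark}\label{rem:generic}
As observed in \cite{BGJ}, these identities already settle the problem for
almost all and quasi-all polynomials. Indeed, $E_P=E_Q$ means that the zeros of
$Q$ are $\varepsilon_ja_j$ for some signs $\varepsilon_j$. By \eqref{infty}, the
coefficient of $z^{-2}$ in $U_P^2-U_Q^2$ gives
$|\sum_j\varepsilon_ja_j|^2=|\sum_j a_j|^2$. Unless all the signs are equal,
this is a nontrivial real quadratic equation in $a_1,\dots,a_n$. We shall not
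use this remark.
\end{remark}

\subsection{Solution of the problem in the general case}

The next lemma rests on a simple geometric fact. A map of the plane whose
Jacobian is at most $J$ in absolute value cannot send the boundary of a disc
onto a curve enclosing more than $J$ times the area of that disc.

\begin{lemma}\label{lem:area}
Let $\kappa>0$. Let $f_1,f_2$ be rational functions, with only simple poles and
with real residues, such that
\[
f_k(z)=\lambda_k-\kappa\,\bar\lambda_k\,z^{-2}+O(z^{-4})\qquad\text{as }z\to\infty,
\quad k=1,2,
\]
for some $\lambda_1,\lambda_2\in\C$. If $f_1f_2$ is constant, then $f_1f_2=0$.
\end{lemma}

\begin{proof}
The constant is $\lambda_1\lambda_2$. Suppose that $J=|\lambda_1\lambda_2|>0$.
The coefficient of $z^{-2}$ in $f_1f_2$ vanishes, so
$\Re(\lambda_1\bar\lambda_2)=0$ and
\begin{equation}\label{orth}
|\Im(\lambda_1\bar\lambda_2)|=J .
\end{equation}
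Write $f_k(z)=\lambda_k+\sum_a r_{k,a}/(z-a)$, where $a$ runs over the poles of
$f_k$, and define
\[
h_k(z)=\Re(\lambda_kz)+\sum_a r_{k,a}\log|z-a| .
\]
Since the residues are real, $h_k$ is locally the real part of a primitive of
$f_k$, and $|\nabla h_k|=|f_k|$. For large $R$, we estimate
\[
I(R)=\int_{|z|=R}h_1\,dh_2
\]
in two ways.

\smallskip
\emph{First step: inside the disc.} Away from the poles, the Jacobian of
$(h_1,h_2)$ is bounded in absolute value by
$|\nabla h_1|\,|\nabla h_2|=|f_1f_2|=J$. Apply Stokes' formula to $h_1\,dh_2$ on
the disc $|z|\le R$, with a disc of radius $\varepsilon$ removed around each
pole. At a pole of $f_1$ the function $f_2=\lambda_1\lambda_2/f_1$ is
holomorphic, so $h_2$ is smooth there and the small circle contributes
$O(\varepsilon\log(1/\varepsilon))$. The same bound holds at a pole of $f_2$,
because $\oint h_1\,dh_2=-\oint h_2\,dh_1$. Letting $\varepsilon\to0$, we obtain
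\begin{equation}\label{upper}
|I(R)|\le\pi JR^2 .
\end{equation}

\smallskip
\emph{Second step: on the circle.} The expansion of $f_k$ has no term in
$z^{-1}$, so $\sum_a r_{k,a}=0$ and $h_k(z)-\Re(\lambda_kz)$ tends to $0$ at
infinity. Integrating that expansion, we therefore find
\[
h_k(z)=\Re\bigl(\lambda_kz+\kappa\bar\lambda_kz^{-1}+\rho_k(z)\bigr),
\]
where $\rho_k$ is holomorphic near infinity and $\rho_k(z)=O(z^{-3})$. As
$\Re(\bar\lambda_ke^{-i\theta})=\Re(\lambda_ke^{i\theta})$, this reads
\[
h_k(Re^{i\theta})=\Bigl(R+\frac\kappa R\Bigr)\Re(\lambda_ke^{i\theta})+O(R^{-3}),
\]
and the $\theta$-derivative of the remainder is also $O(R^{-3})$. Consequently,
\begin{align*}
I(R)&=\Bigl(R+\frac\kappa R\Bigr)^2\int_0^{2\pi}
\Re(\lambda_1e^{i\theta})\,\Re(i\lambda_2e^{i\theta})\,d\theta+O(R^{-2})\\
&=\pi\,\Im(\lambda_1\bar\lambda_2)\,(R^2+2\kappa)+O(R^{-2}).
\end{align*}
By \eqref{orth}, $|I(R)|-\pi JR^2$ tends to $2\pi\kappa J>0$, which contradicts
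\eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $u=0$, then $\|v\|_2^2=A(v)(0,0)=0$. Otherwise, by Lemma \ref{lem:stab} and
after dividing $u$ and $v$ by the same constant, we may assume that $P=\bb u$
and $Q=\bb v$ are monic polynomials of the same degree $n$. If $n=0$, then $Q=P$
and $v=u$.

Let $n\ge1$. By Lemmas \ref{lem:auto} and \ref{lem:ident}, $E_P=E_Q$ and the
product of
\[
f_1=U_P+U_Q\qquad\text{and}\qquad f_2=U_P-U_Q
\]
is constant. These two functions have simple poles and integer residues. By
\eqref{infty}, they have the expansions required in Lemma \ref{lem:area}, with
$\kappa=2n$, $\lambda_1=\gamma_P+\gamma_Q$ and $\lambda_2=\gamma_P-\gamma_Q$.
Hence $f_1f_2=0$, that is, $U_Q=\pm U_P$. Subtracting the values at infinity
gives $T_Q=\pm T_P$, and then \eqref{logder} gives $Q=P$ or $Q=\check P$. By
(B1) and (B2), either $v(t)=u(t)$ or $v(t)=(-1)^nu(-t)$.
\end{proof}

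\section{Conclusion}\label{sec:concl}

The proof uses only two coefficients of the polynomial $\scal{\Phi_z,\Phi_w}$,
viewed as a polynomial in $\bar w$. The further relations between partners,
which enter the second step of the proof in \cite{BGJ}, can be dispensed with
because of a sign, namely $\kappa=2n>0$. That sign is essential in Lemma
\ref{lem:area}: the functions
\[
f_1(z)=\frac{z^2+1}{z^2-1},\qquad f_2(z)=i\,\frac{z^2-1}{z^2+1}
\]
satisfy all its other hypotheses with $\kappa=-2$, and their product is $i$.

Lemma \ref{lem:auto} holds for every signal in $L^2(\R)$, but the rest of the
argument starts from the leading coefficient of a polynomial. It does not apply
to the signals $p(t)e^{-t^2/2}$ with $p$ transcendental entire of order less
than $1$, whose study is also proposed in \cite{BGJ}.

\end{document}
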